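# Unrestricted recursion and a complete loop calculus for reactive design contracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foster, Cavalcanti, Canham, Woodcock and Zeyda calculate the contract of a recursive reactive program when the recursion is a tail call, the body is productive, and traces have a discrete length. We remove all three hypotheses. Over any trace algebra, we calculate the contract of every system of recursive equations built from internal and external choice, conditionals, sequential composition and parallel composition. We determine exactly which trace algebras satisfy the original law. We then prove that demonic refinement algebra with tests is complete and decidable for the resulting laws of loops, and determine which further laws productivity adds. No effective axiomatisation exists for general recursion.

## 1. Introduction

### Previous results

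A reactive design contract $[P\vdash Q\mid R]$ has a precondition $P$, a pericondition $Q$ describing quiescent observations, and a postcondition $R$ [1]. Recursion denotes the weakest fixed point $\mu$. The recursion theorem of [1, §§4.3, 6.5] is

$$\mu X.\,[P\vdash Q\mid R]\,;X\;=\;\Big[\bigwedge_{n}R^n\ \mathbf{wp}\ P\ \vdash\ \bigvee_{n}R^n;Q\ \Big|\ \mathbf{false}\Big].\tag{1}$$

It assumes that the body is *productive*, meaning that $R$ strictly extends the trace. Its proof also assumes a *measure*: an additive map from traces to $\mathbb N$ that is positive on nonempty traces. More general recursion schemes, non-continuous recursion and continuous-time traces are left as future work in [1, §9].

The strongest later results for these contracts that I know are due to Foster, Ye, Cavalcanti and Woodcock [2, 3]. They show that contracts form a weak Kleene algebra, calculate finite iteration, and extend (1) to while loops with productive bodies.

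There is related work in other models.

- For designs, which have no traces, Hoare and He give a nested fixed-point formula [5, Theorem 3.1.6], and Guttmann and Möller treat recursion algebraically [6].
- Nelson [7] and Roscoe [8] study recursion through definedness orders, in which a process agrees with its approximations except where they diverge. That idea underlies Theorem 1.
- Goncharov, Jakob and Neves treat Zeno iteration in a monadic semantics [9].
- Demonic refinement algebra (DRA) is due to von Wright [10], and commands are known to form a model [11].
- Completeness is known for Kleene algebra [12], for its extension with tests [13], and for $\omega$-regular expressions [14–16]. Kleene algebra has the axiom $x0=0$, which fails for contracts.

### New results

1. **General recursion (Theorems 1 and 2).** We calculate all three parts of the contract of an arbitrary recursive system. Calls may be mutual, unguarded, non-tail, or under parallel composition, and choices may be infinite. Without parallel composition, the precondition has a closed form in terms of a call relation.
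2. **The exact scope of (1) (Theorem 4).** Law (1) holds for all productive bodies if and only if no trace has an infinite strictly increasing chain of prefixes. This is strictly weaker than having a measure. In real time (1) is false, and Theorem 2 supplies the missing term.
3. **Completeness and decidability (Theorem 5).** Over every trace algebra, the valid laws of loop schemes are exactly the consequences of DRA with tests, and they are decidable. We also axiomatise and decide the laws valid for productive actions. To my knowledge, completeness and decidability are new even for ordinary designs.
4. **Limits (Section 6).** The class of maps in Theorem 1 is maximal. The new term in the precondition cannot be replaced by an arithmetical one. The laws of general recursion are not recursively enumerable.

The proofs have not been mechanised.

## 2. Contracts

A *trace algebra* [4] is a cancellative monoid $(T,\cdot,\varepsilon)$ in which $uv=\varepsilon$ implies $u=v=\varepsilon$. Write $u\le t$ if $t=uv$ for some $v$.

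Let $S\ne\emptyset$ be the set of states, including any additional observational variables. Let $W$ be the set of quiescent observations, such as refusal sets, and put $O=W\uplus S$.

Fix a set $A$ of *starts*, normally $A=S$.

- A *divergence set* is a set $D\subseteq A\times T$ such that $(x,t)\in D$ implies $(x,tu)\in D$. It is the complement of a precondition.
- A *guarantee* is a set $G=Q\cup R$, with $Q\subseteq A\times T\times W$ and $R\subseteq A\times T\times S$.

Together they represent the contract

$$\langle D,G\rangle=\langle D,Q,R\rangle:=\big(D,\;G\cup(D\times O)\big).$$

We call the second component the *full guarantee*. A contract is productive if it has a representation in which no tuple of $R$ has trace $\varepsilon$.

Contracts form a complete lattice $\mathcal C(A)$ under componentwise inclusion. By [1, §§4.1, 6.3], $\mathcal C(S)$ is the lattice of normal stateful reactive designs, and the refinement $X\sqsubseteq Y$ means $X\supseteq Y$. In particular,

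$$\mathbf{Miracle}=\langle\emptyset,\emptyset\rangle,\qquad \mathbf{Chaos}=\langle A\times T,\emptyset\rangle .$$

The weakest fixed point $\mu F$ is the greatest under inclusion, and the strongest fixed point $\nu F$ is the least. The symbols lfp and gfp always refer to inclusion. We identify $\mathcal C(S)^I$ with $\mathcal C(I\times S)$.

In [1], the fixed point $Y$ in (1) is taken in a larger lattice that includes non-normal designs. This makes no difference. The design $Y;\mathrm{II}$ is normal, is again a fixed point, and is at least as weak as $Y$ by [1, §6.2]. Hence it equals $Y$.

Composition of relations concatenates traces:

$$R;Y=\{(x,uv,o):\exists y.\ (x,u,y)\in R,\ (y,v,o)\in Y\}.$$

The set $R;D$ is defined likewise, without $o$. It is the complement of $R\ \mathbf{wp}\ \neg D$. Put $R^*=\bigcup_nR^n$, where $R^0=\{(x,\varepsilon,x)\}$.

We use the following laws from [1, §§4.2–4.4]. They hold for any triples representing the operands. Choices range over nonempty index sets.

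| Operator | Divergences | Pericondition | Postcondition |
|---|---|---|---|
| $\sqcap_jX_j$ | $\bigcup D_j$ | $\bigcup Q_j$ | $\bigcup R_j$ |
| $\Box_jX_j$ | $\bigcup D_j$ | $\Box_jQ_j$ | $\bigcup R_j$ |
| $X\lhd b\rhd X'$ | $bD\cup\bar bD'$ | $bQ\cup\bar bQ'$ | $bR\cup\bar bR'$ |
| $X;X'$ | $D\cup R;D'$ | $Q\cup R;Q'$ | $R;R'$ |
| $X\parallel X'$ | $(D\bowtie G')\cup(G\bowtie D')\cup(D\bowtie D')$ | $(Q\bowtie Q')\cup(Q\bowtie R')\cup(R\bowtie Q')$ | $R\bowtie R'$ |

Here $bY$ restricts $Y$ to starts in $b$. The set $\Box_jQ_j$ consists of the tuples with empty trace that lie in every $Q_j$, and those with nonempty trace that lie in some $Q_j$.

The last row is the parallel law of [1], with its weakest rely conditions negated and multiplied out. Each $\bowtie$ is pointwise: $Y\bowtie Y'=\bigcup_{y\in Y,\,y'\in Y'}m(y,y')$ for a set-valued function $m$ fixed by the merge predicate. In the divergence column, the values of $m$ are divergence sets.

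## 3. The general recursion theorem

Call a monotone map $F$ between contract lattices **separable** if there is a monotone map $\gamma$ on guarantees such that

$$F\langle D,G\rangle=\langle\delta(D,G),\gamma(G)\rangle\quad\text{for all }D,G.$$

Here $\delta(D,G)$ is the divergence set of $F\langle D,G\rangle$, so $\delta$ is monotone. Separability says that the guarantee of the result can be written without mentioning the precondition of the argument.

**Theorem 1.** Let $F:\mathcal C(A)\to\mathcal C(A)$ be separable. Put $G^\circ=\operatorname{lfp}\gamma$ and $\Delta(D)=\delta(D,G^\circ)$. Then

$$\mu F=\langle\operatorname{gfp}\Delta,\,G^\circ\rangle,\qquad \nu F=\langle\operatorname{lfp}\Delta,\,G^\circ\rangle .$$

In particular, $F$ has a unique fixed point exactly when $\Delta$ does. Separable maps are closed under composition, tupling, and taking $\mu$ or $\nu$ in some of the arguments.

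*Proof.* Put $j(D)=\langle D,G^\circ\rangle$. Since $\gamma(G^\circ)=G^\circ$, we have $F\circ j=j\circ\Delta$. The map $j$ sends $A\times T$ to Chaos. It preserves intersections, because

$$\bigcap_k\big(G^\circ\cup(D_k\times O)\big)=G^\circ\cup\Big(\big(\textstyle\bigcap_kD_k\big)\times O\Big).$$

By transfinite induction, the descending iterates of $F$ from Chaos are the images under $j$ of the descending iterates of $\Delta$ from $A\times T$. Both sequences stabilise at their greatest fixed points, so $\mu F=j(\operatorname{gfp}\Delta)$.

The contract $j(\operatorname{lfp}\Delta)$ is a fixed point of $F$. Let $\langle D,G\rangle$ be any fixed point, with $G$ its full guarantee. Then $\gamma(G)\subseteq G$, so $G^\circ\subseteq G$. Hence $\Delta(D)\subseteq\delta(D,G)=D$, and so $\operatorname{lfp}\Delta\subseteq D$. Thus $\nu F=j(\operatorname{lfp}\Delta)$.

For composition and tupling, compose or tuple the maps $\gamma$. If $F(X,Y)$ is separable and $X=\langle D,G\rangle$, then $F(X,\cdot)$ is separable by way of $\gamma(G,\cdot)$. Both its extreme fixed points are monotone in $X$. Both are represented with the guarantee $\operatorname{lfp}\gamma(G,\cdot)$, which depends only on $G$ and is monotone in it. ∎

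A **system** is a family of equations $X_i=E_i$, for $i$ in any set $I$. Each $E_i$ is a well-founded term built from the variables, arbitrary constant contracts, and the operators in the table. Nested uses of $\mu$ reduce to systems by Bekić's lemma.

Let $F$ be the map on $\mathcal C(I\times S)$ defined by the right-hand sides. Applying the table along the terms gives monotone maps div, peri and post with

$$F\langle D,Q,R\rangle=\langle\operatorname{div}(D,Q,R),\ \operatorname{peri}(Q,R),\ \operatorname{post}(R)\rangle.\tag{2}$$

Define

$$R^\circ=\bigcup_n\operatorname{post}^n(\emptyset),\qquad Q^\circ=\operatorname{lfp}\operatorname{peri}(\cdot,R^\circ),\qquad G^\circ=Q^\circ\cup R^\circ .$$

We need two constructions to describe the precondition.

**Call trees.** A system is *flat* if each right-hand side is a constant or a single operator applied to variables. Any system can be made flat by naming its subterms and reading a bare variable as a one-element choice. This preserves the solutions and their order.

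A *call tree* of a flat system is a finite or infinite tree labelled by triples $(i,s,t)$, in which every node obeys the following rule.

- If $E_i$ is a constant, the node is a leaf, and that constant diverges at $(s,t)$.
- If $E_i$ is a choice, the node has one child $(j,s,t)$, where $X_j$ is an operand. For a conditional, $X_j$ is the operand selected by $s$.
- If $E_i=X_j;X_k$, the node has one child. It is either $(j,s,t)$, or some $(k,s',v)$ with $t=uv$ and $(s,u,s')\in R^\circ_j$.
- If $E_i=X_j\parallel X_k$, one of the following holds:
  - it has one child $(j,q)$, with $(s,t)\in\{q\}\bowtie G_k^\circ$;
  - it has one child $(k,q')$, with $(s,t)\in G_j^\circ\bowtie\{q'\}$;
  - it has two children $(j,q)$ and $(k,q')$, with $(s,t)\in\{q\}\bowtie\{q'\}$.

**The call relation.** Suppose the system contains no $\parallel$. Subterms without variables count as constants, so they may contain it. Given $R$, let $r_E$ be the postcondition that the table assigns to the term $E$. Define a divergence set $B_E$ and a relation $K_E\subseteq S\times T\times(I\times S)$ as follows.

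| $E$ | $B_E$ | $K_E$ |
|---|---|---|
| constant | its divergence set | $\emptyset$ |
| $X_j$ | $\emptyset$ | $\{(s,\varepsilon,(j,s)):s\in S\}$ |
| $\sqcap_jE_j$ or $\Box_jE_j$ | $\bigcup B_{E_j}$ | $\bigcup K_{E_j}$ |
| $E'\lhd b\rhd E''$ | $bB_{E'}\cup\bar bB_{E''}$ | $bK_{E'}\cup\bar bK_{E''}$ |
| $E';E''$ | $B_{E'}\cup r_{E'};B_{E''}$ | $K_{E'}\cup r_{E'};K_{E''}$ |

Collecting these over the equations gives a divergence set $B_R$ and a trace-labelled relation $K_R$ on $I\times S$. Write $B$ and $K$ when $R=R^\circ$.

For any trace-labelled relation $K$, define

$$\nabla K=\{(x_0,t):\text{there is an infinite $K$-path }x_0\xrightarrow{u_1}x_1\xrightarrow{u_2}\cdots\text{ with }u_1\cdots u_n\le t\text{ for all }n\}.$$

**Theorem 2 (main theorem).** Over every trace algebra, every system satisfies

$$\mu F=\langle D^\mu,Q^\circ,R^\circ\rangle,\qquad\nu F=\langle D^\nu,Q^\circ,R^\circ\rangle,$$

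where $D^\mu$ and $D^\nu$ are the greatest and least fixed points of $\operatorname{div}(\cdot,Q^\circ,R^\circ)$. Moreover:

(a) If all external choices are finite, $Q^\circ$ is the union of the finite iterates of $\operatorname{peri}(\cdot,R^\circ)$ from $\emptyset$.

(b) For a flat system, $D^\mu$ is the set of roots of call trees, and $D^\nu$ is the set of roots of finite call trees.

(c) For a system without $\parallel$,

$$D^\nu=K^*;B,\qquad D^\mu=(K^*;B)\cup\nabla K .$$

Such a system has a unique solution if and only if $\nabla K\subseteq K^*;B$.

*Proof.* By induction on terms, each tuple of $\operatorname{post}(R)$ already lies in $\operatorname{post}(R')$ for some finite $R'\subseteq R$. So post preserves unions of increasing sequences, and $R^\circ=\operatorname{lfp}\operatorname{post}$. The same argument applies to peri when external choices are finite, which gives (a).

By (2), $F$ is separable with $\gamma(Q,R)=(\operatorname{peri}(Q,R),\operatorname{post}(R))$. The pair $(Q^\circ,R^\circ)$ is a fixed point of $\gamma$. If $(Q,R)$ is another, then $R^\circ\subseteq R$. Hence $\operatorname{peri}(Q,R^\circ)\subseteq Q$, and so $Q^\circ\subseteq Q$. Thus $G^\circ=\operatorname{lfp}\gamma$, and Theorem 1 gives the first assertion, with $\Delta=\operatorname{div}(\cdot,Q^\circ,R^\circ)$.

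(b) For any set $Z$ of labels, let $\Phi(Z)$ be the set of labels that can obey their rule with all children in $Z$.

The set of roots of call trees is contained in its image under $\Phi$. Conversely, if $Z\subseteq\Phi(Z)$, choosing children repeatedly builds a call tree below each element of $Z$. So the roots form $\operatorname{gfp}\Phi$. Since nodes have at most two children, the roots of finite trees form $\bigcup_n\Phi^n(\emptyset)=\operatorname{lfp}\Phi$.

By the table, $\Phi$ agrees with $\Delta$ on divergence sets. These include the empty and full sets and are closed under unions and intersections. Hence $\Phi$ and $\Delta$ have the same ascending and descending iterates, and the same extreme fixed points.

(c) Induction on terms gives

$$\operatorname{div}(D,Q,R)=B_R\cup K_R;D.\tag{3}$$

For $E';E''$, the table gives $(B_{E'}\cup K_{E'};D)\cup r_{E'};(B_{E''}\cup K_{E''};D)$, which regroups as required. The other cases are immediate. So $\Delta(D)=B\cup K;D$, whose least fixed point is $K^*;B$.

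The set $\nabla K$ is a divergence set. By cancellation, $u_1u_2\cdots u_n\le u_1v$ holds exactly when $u_2\cdots u_n\le v$. Hence $\nabla K=K;\nabla K$, and $(K^*;B)\cup\nabla K$ is a fixed point of $\Delta$.

Now let $D$ be any fixed point, and take $(x_0,t_0)\in D\setminus(K^*;B)$. This point is not in $B$. So there are $(x_0,u_1,x_1)\in K$ and $(x_1,t_1)\in D$ with $t_0=u_1t_1$. The point $(x_1,t_1)$ is again outside $K^*;B$, since otherwise $(x_0,t_0)$ would be inside. Repeating gives an infinite path with $t_0=u_1\cdots u_nt_n$ for every $n$. Thus $(x_0,t_0)\in\nabla K$. ∎

### Examples

**Loops.** Let $C=\langle D,Q,R\rangle$ and $C'=\langle D',Q',R'\rangle$ be arbitrary. For $X=(C;X)\sqcap C'$ we have $B=D\cup D'$ and $K=R$, so

$$\mu X.\,(C;X)\sqcap C'=\big\langle R^*;(D\cup D')\ \cup\ \nabla R,\ \ R^*;(Q\cup Q'),\ \ R^*;R'\big\rangle.\tag{4}$$

The strongest fixed point is the same without $\nabla R$. Taking $C'=\mathbf{Miracle}$ shows that (1) becomes true with no hypotheses once $\neg\nabla R$ is conjoined to its precondition.

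**The scheme left open in [1, §9].** This is $\mu X.\,(C;X)\mathbin\Box C'$, where $C$ and $C'$ begin with events. Since $R$ is productive, $(Q\cup R;Y)\mathbin\Box Q'=(Q\mathbin\Box Q')\cup R;Y$. The contract is therefore (4) with $Q\mathbin\Box Q'$ in place of $Q\cup Q'$.

**Unguarded non-tail recursion.** For an integer variable $n$, let

$$X=\mathbf{Skip}\lhd n=0\rhd(n:=n-1\,;X\,;a\to\mathbf{Skip}).$$

Here $B=\emptyset$ and $K=\{(n,\varepsilon,n-1):n\ne0\}$, so $\nabla K=\{(n,t):n<0\}$. The contract is

$$[\,n\ge0\ \vdash\ \exists k.\ 0\le k<n\wedge tt=a^k\wedge a\notin\mathit{ref}'\ \mid\ tt=a^n\wedge n'=0\,].$$

Theorem 2 also gives a sound and complete verification rule.

**Corollary 3.** For a system without $\parallel$, we have $C\sqsubseteq\mu F$ if and only if there are a triple $(D,Q,R)$ and an ordinal-valued function $\rho$ on the complement of $D$ such that:

- $C\sqsubseteq\langle D,Q,R\rangle$;
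- $\operatorname{div}(D,Q,R)\subseteq D$, $\operatorname{peri}(Q,R)\subseteq Q$ and $\operatorname{post}(R)\subseteq R$;
- $\rho(y,v)<\rho(x,uv)$ whenever $(x,u,y)\in K_R$ and $(x,uv)\notin D$.

*Proof.* Suppose these conditions hold. The inclusions give $R^\circ\subseteq R$, $Q^\circ\subseteq Q$, $D^\nu\subseteq D$ and $K\subseteq K_R$. By (3), a step from $(x,uv)\notin D$ to $(y,v)$ stays outside $D$. A point of $\nabla K\setminus D$ would therefore give an infinite descending sequence of ordinals. So $\mu F\subseteq\langle D,Q,R\rangle\subseteq C$.

Conversely, take $(D^\mu,Q^\circ,R^\circ)$. No infinite sequence of such steps starts outside $\nabla K$, so the step relation is well-founded outside $D^\mu$. Let $\rho$ be its rank function. ∎

## 4. When the original law holds

Call $T$ **Zeno** if there are a trace $t$ and nonempty traces $z_1,z_2,\dots$ with $z_1\cdots z_n\le t$ for all $n$. Call a path *silent* if all its labels are $\varepsilon$.

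**Theorem 4.** For any fixed $S\neq\emptyset$ and $W$, the following are equivalent.

1. $T$ is not Zeno.
2. Every system without $\parallel$ whose call relation has no infinite silent path has a unique solution.
3. Law (1) holds for every productive body.

If they hold, then every call relation satisfies $\nabla K=K^*;(\Omega\times T)$, where $\Omega$ is the set of starts of infinite silent $K$-paths.

*Proof.* If $T$ is not Zeno, a path witnessing membership of $\nabla K$ has only finitely many nonempty labels. This gives $\nabla K\subseteq K^*;(\Omega\times T)$, and the reverse inclusion always holds. If $\Omega=\emptyset$ then $\nabla K=\emptyset$, so statement 1 implies statement 2.

The call relation of $X=\langle D,Q,R\rangle;X$ is $R$, and the right-hand side of (1) is its strongest solution. So statement 2 implies statement 3.

Suppose $T$ is Zeno, with bound $t$. Take the productive body $\langle\emptyset,\emptyset,R\rangle$ with $R=\{(s,u,s):u\ne\varepsilon\}$. Law (1) predicts no divergence, but $(s,t)\in\nabla R$. By (4), statement 3 fails. ∎

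A trace algebra with a measure $\#$ is not Zeno, since the bound would satisfy $\#t\ge n$ for all $n$. The converse fails. The additive monoid $\{0\}\cup[1,\infty)$, which models real time with a minimum delay, is not Zeno. A measure on it would satisfy $n\cdot\#(1+1/n)=(n+1)\cdot\#1$. Every $n\geq1$ would then divide the positive integer $\#1$, which is impossible.

Both $\mathbb R_{\ge0}$ and the piecewise continuous traces of [4] are Zeno. For example, over $\mathbb R_{\ge0}$, repeat the body "wait for $d$ time units, then halve $d$", where $d>0$. Formula (4) gives the precondition $tt<2d$, whereas (1) would give $\mathbf{true}$. This does not contradict the mechanised theorem of [1], which assumes a measure.

## 5. A complete calculus for loops

*Loop schemes* are built from action letters and Boolean combinations of test letters, using $+$, $\cdot$, ${}^*$ and ${}^\omega$.

An *interpretation* sends each action letter to a contract. It sends each test to a set $b\subseteq S$, read as the contract $\langle\emptyset,\emptyset,\{(s,\varepsilon,s):s\in b\}\rangle$. Thus $0$ is Miracle and $1$ is the identity. We read $+$ as $\sqcap$, product as sequential composition, and $\le$ as inclusion, and we put

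$$x^*=\nu Y.\,1+xY,\qquad x^\omega=\mu Y.\,1+xY .$$

By (4), **while** $b$ **do** $x$ is $(bx)^\omega\bar b$.

A *DRA with tests* [10] satisfies the axioms of idempotent semirings except $x0=0$. Its tests form a Boolean algebra under $+,\cdot,0,1$. It also satisfies

$$x^*=1+xx^*,\qquad z+xy\le y\Rightarrow x^*z\le y,\qquad z+yx\le y\Rightarrow zx^*\le y,$$

$$x^\omega=1+xx^\omega,\qquad y\le z+xy\Rightarrow y\le x^\omega z,\qquad x^\omega=x^*+x^\omega0 .$$

An interpretation is *productive* if every action letter denotes a productive contract. *Productive schemes* are generated by $g::=p\mid g+g\mid ge\mid eg$, where $p$ is an action letter and $e$ is any scheme.

**Theorem 5.** Let $S$ be infinite, and let $e,f$ be loop schemes.

(a) For every $T$, the inequality $e\le f$ holds under all interpretations if and only if it follows from the axioms of DRA with tests.

(b) If $T$ is Zeno, the same is true for productive interpretations. Thus productivity adds no laws.

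(c) If $T\ne\{\varepsilon\}$ is not Zeno, then $e\le f$ holds under all productive interpretations if and only if it follows from those axioms and the equations $g^\omega=g^*$ for productive schemes $g$. In these equations the letters are constants.

In each case validity is decidable.

### 5.1 Soundness

The semiring and test axioms follow from the table. For $x=\langle D,Q,R\rangle$, formula (4) gives

$$x^*=\langle R^*;D,\ R^*;Q,\ R^*\rangle=\bigcup_nx^n,\qquad x^\omega=x^*+\langle\nabla R,\emptyset,\emptyset\rangle.\tag{5}$$

This proves $x^\omega=x^*+x^\omega0$. It also proves the second star induction rule, since composition distributes over nonempty unions.

By (4) and (5), $x^*z$ and $x^\omega z$ are the least and greatest solutions of $y=z+xy$. Knaster–Tarski gives the remaining axioms.

In case (c), a productive scheme denotes a productive contract. Its set $\nabla R$ is empty by Theorem 4, so $g^\omega=g^*$.

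### 5.2 Regular languages inside a DRA

Let $\mathcal A$ be any DRA with tests, with values assigned to the letters. Put $x^\infty=x^\omega0$ and $\top=1^\omega$. For contracts, $\top$ is Chaos.

From $y\le0+1y$ we get $y\le\top0$ for all $y$. Hence $\top$ is the greatest element and $\top y=\top$. Also $x^\infty y=x^\infty$, and

$$x^\infty=xx^\infty,\qquad y\le z+xy\ \Rightarrow\ y\le x^*z+x^\infty.\tag{6}$$

We also use the standard decomposition law [10]:

$$(x+y)^\dagger=x^\dagger(yx^\dagger)^\dagger\qquad\text{for }\dagger\in\{*,\omega\}.\tag{7}$$

Adjoin a new element $\varnothing$ to $\mathcal A$. Make it neutral for $+$ and absorbing on both sides for product, and put $\varnothing^*=1$ and $\varnothing^\infty=\varnothing$.

The result is a Kleene algebra with zero $\varnothing$, and it still satisfies (6). The only nontrivial new instance is (6) with $z=\varnothing$ and $x,y\in\mathcal A$. There $y\le xy=0+xy$ gives $y\le x^\omega0$. From now on, $0$ always means the original element of $\mathcal A$.

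An *atom* is a conjunction containing, for each test letter of $e$ and $f$, either that letter or its negation. The atoms sum to $1$, and distinct atoms have product $0$.

Let $\Lambda$ be the finite alphabet of triples $(\alpha,p,\beta)$, where $\alpha,\beta$ are atoms and $p$ is an action letter of $e$ or $f$. Write $\lambda$ for the empty word.

Kozen's theorem [12] says that the regular languages over $\Lambda$ form the free Kleene algebra. So the assignment $[(\alpha,p,\beta)]=\alpha p\beta$ extends to a homomorphism $L\mapsto[L]$ into $\mathcal A\cup\{\varnothing\}$. If $L$ is nonempty, then $[L]\in\mathcal A$.

**Lemma 6.** Let $U,V,U_1,V_1,\dots,U_r,V_r$ be regular, with $\lambda$ in none of $V,V_1,\dots,V_r$. If $UV^\omega\subseteq\bigcup_jU_jV_j^\omega$ as sets of infinite words, then $[U][V]^\infty\le\sum_j[U_j][V_j]^\infty$.

This is a form of the known completeness theorem for $\omega$-regular expressions [14–16]. The appendix proves the form needed here.

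### 5.3 Normal forms

A word over $\Lambda$ is a *path* if the last atom of each letter is the first atom of the next. The empty word counts as a path from $\alpha$ to $\alpha$, for every $\alpha$.

Let $L$ be a nonempty regular set of paths from $\alpha$ to $\beta$. Splitting $L$ by last letters shows that $\alpha[L]=\alpha[L]\beta$. Splitting it by first letters shows that $\alpha[L]=[L]$ when $\lambda\notin L$.

A *monomial from $\alpha$* is an expression $\alpha[L]\ell$, with $L$ as above and $\ell$ one of

$$1,\qquad0,\qquad\top,\qquad[V]^\infty .$$

In the last case, $V$ is a nonempty regular set of nonempty paths from $\beta$ to $\beta$. The use of atoms follows Kozen and Smith [13].

**Lemma 7.** From any scheme one can compute a finite sum of monomials that equals it in every DRA with tests.

*Proof.* We have $0=\alpha[\{\lambda\}]0$. Every other test is a sum of atoms, and $p=\sum_{\alpha,\beta}\alpha p\beta$. Sums need no work.

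For products, distribute and consider $\alpha[L]\ell\cdot\alpha'[L']\ell'$, where $L$ ends in $\beta$. If $\ell\ne1$, this equals $\alpha[L]\ell$. If $\ell=1$, it equals $\alpha[LL']\ell'$ when $\beta=\alpha'$, and $\alpha[L]0$ otherwise.

For $\dagger\in\{*,\omega\}$, first suppose that all monomials of $z$ are from one atom $\alpha$. Write $z=a+c$, where $a$ collects the monomials with $\ell=1$ that end in $\alpha$, and $c$ collects the rest. A missing part is $0$.

Then $a=\alpha a$, $c=\alpha c$ and $c\alpha=c0$. Hence $ca=cc=c0\le c$. Unfolding gives $ca^\dagger=c$ and $c^\dagger=1+c$. By (7),

$$z^\dagger=a^\dagger(1+c).$$

If $a=0$, then $a^\dagger=1$. Otherwise $a=\alpha[L]$. With $L'=L\setminus\{\lambda\}$ we have $[L']\le a\le1+[L']$, so $a^*=[L^*]=1+\alpha[L^*]$. Since $a^\omega=a^*+a^\infty$, it remains to treat $a^\infty$.

- If $\lambda\notin L$, then $a=[L]$ and $a^\infty=\alpha[\{\lambda\}][L]^\infty$.
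- If $\lambda\in L$, then $\alpha\top\le a\alpha\top$, so $\alpha\top\le a^\infty=\alpha aa^\infty\le\alpha\top$. Thus $a^\infty=\alpha[\{\lambda\}]\top$.

For a general sum $x+y$, with $y$ a single monomial, use (7) and induction on the number of monomials. The factor $x^\dagger$ has a normal form by induction. Then $yx^\dagger$ is a sum of monomials from one atom, and the case above applies. ∎

Replace $e$ and $f$ by their normal forms. In case (c), $[V]$ is the value of a productive scheme, as one sees by splitting $V$ by first letters. The extra equations then let us replace each $\alpha[L][V]^\infty$ by $\alpha[LV^*]0$, and we do so.

Fix an atom $\alpha$. For $d\in\{e,f\}$, take the following unions over the monomials $\alpha[L]\ell$ of $d$ from $\alpha$.

- $\mathrm{Fin}_d$ is the union of the $L$ with $\ell=1$.
- $\mathrm{Top}_d$ is the union of the $L$ with $\ell=\top$.
- $\mathrm{Inf}_d$ is the union of the $LV^\omega$ with $\ell=[V]^\infty$.
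- $\mathrm{All}_d$ is the union of all the $L$, with $LV^*$ in place of $L$ when $\ell=[V]^\infty$.

Let $\mathrm{Pre}_d$ be the set of prefixes of words in $\mathrm{All}_d$. Write $c\sim c'$ when two letters of $\Lambda$ agree in their first two components. Consider these conditions:

- **(C1)** $\mathrm{Top}_e\subseteq\mathrm{Top}_f\Lambda^*$.
- **(C2)** $\mathrm{Fin}_e\subseteq\mathrm{Fin}_f\cup\mathrm{Top}_f\Lambda^*$.
- **(C3)** $\mathrm{Inf}_e\subseteq\mathrm{Inf}_f\cup\mathrm{Top}_f\Lambda^\omega$.
- **(C4)** If $vc\in\mathrm{Pre}_e$ with $c\in\Lambda$, then $v\in\mathrm{Top}_f\Lambda^*$, or $vc'\in\mathrm{Pre}_f$ for some $c'\sim c$.

They are inclusions between effectively given regular or $\omega$-regular languages, so they are decidable [17]. We show that validity implies them for every $\alpha$, and that they imply derivability. With soundness, this proves Theorem 5.

### 5.4 Validity implies (C1)–(C4)

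Let $w=c_1c_2\cdots$ be a finite or infinite path from $\alpha_0=\alpha$, where $c_n=(\alpha_{n-1},p_n,\alpha_n)$. Choose traces $z_n$ and $t$ with $t_n:=z_1\cdots z_n\le t$ for every position $n$, as follows.

- In case (a), take them all to be $\varepsilon$.
- In case (b), take a Zeno sequence and its bound.
- In case (c), $\mathrm{Inf}_e$ is empty, so we need only finite $w$. Take every $z_n$ equal to a fixed $z\ne\varepsilon$, and $t=z^{|w|}$.

Regard $\mathbb N$ as a subset of $S$. Define an interpretation $\mathcal I_w$ in which state $n$ satisfies $\alpha_n$ and

$$p\mapsto\langle\emptyset,\emptyset,\{(n-1,z_n,n):p_n=p\}\rangle .$$

Tests are arbitrary on the remaining states. This interpretation is productive in cases (b) and (c).

By (5), $[L]=\bigcup_{v\in L}[v]$ for nonempty regular $L$. The contract $[v]$ never diverges. It moves from state $m$ to state $n$ along the path exactly when $v=c_{m+1}\cdots c_n$.

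Also by (5), $[V]^\infty$ can diverge from state $m$ only if $c_{m+1}c_{m+2}\cdots\in V^\omega$. In that case it diverges at the trace $t'$ with $t=t_mt'$. This gives the following facts for $d\in\{e,f\}$.

1. $d$ diverges from state $0$ if and only if $w$ has a prefix in $\mathrm{Top}_d$ or $w\in\mathrm{Inf}_d$.
2. If $w$ has finite length $k$, the postcondition calculated for $d$ contains $(0,t_k,k)$ if and only if $w\in\mathrm{Fin}_d$. Here $0$, $\top$ and $[V]^\infty$ are represented with empty postconditions.

Suppose $e\le f$ is valid. Fact 1 gives (C1) and (C3). If $w\in\mathrm{Fin}_e$, then $(0,t_k,k)$ lies in the full guarantee of $f$. So either it lies in the calculated postcondition of $f$, or $f$ diverges at $(0,t_k)$. Facts 1 and 2 give (C2).

For (C4), let $w=vc\in\mathrm{Pre}_e$ have length $k$. Modify $\mathcal I_w$ by deleting the last transition and giving $p_k$ the divergence set $\{k-1\}\times T$. This preserves productivity.

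Now $[u]$ diverges from $0$ exactly when $u$ has a prefix $vc'$ with $c'\sim c$. There are no infinite paths of transitions, so $[V]^\infty=[V^*]0$ by (5). Hence $d$ diverges from $0$ exactly when some such $vc'$ lies in $\mathrm{Pre}_d$, or $v$ has a prefix in $\mathrm{Top}_d$. Since $e$ diverges from $0$, so does $f$. This is (C4).

### 5.5 (C1)–(C4) imply derivability

Work in an arbitrary $\mathcal A$, satisfying the extra equations in case (c). By definition, $\alpha[\mathrm{Fin}_f]\le f$ and $\alpha[\mathrm{Top}_f]\top\le f$. We claim that also

$$\alpha[\mathrm{Pre}_f]0\le f.\tag{8}$$

Put $N=\mathrm{All}_f$. Since $0\le\ell$ and $[V^*]0\le[V]^\infty$, we have $\alpha[N]0\le f$. The set $\mathrm{Pre}_f$ is the union of the quotients $Ny^{-1}=\{u:uy\in N\}$. As $N$ is regular, only finitely many of these are distinct. Each satisfies

$$[Ny^{-1}]0\le[Ny^{-1}][y]0\le[N]0,$$

which proves (8).

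Now take any monomial $\alpha[L]\ell$ of $e$.

- If $\ell=\top$, (C1) bounds it by $\alpha[\mathrm{Top}_f][\Lambda^*]\top\le\alpha[\mathrm{Top}_f]\top\le f$.
- If $\ell=1$, (C2) bounds it by $\alpha[\mathrm{Fin}_f]+\alpha[\mathrm{Top}_f][\Lambda^*]\le f$.
- If $\ell=[V]^\infty$, (C3) and Lemma 6 bound it by a sum of monomials of $f$ and $\alpha[\mathrm{Top}_f][\Lambda]^\infty$. All of these are at most $f$.
- If $\ell=0$, split $L$ by last letters. The empty word contributes $\alpha0=0\le f$. For $c'\sim c$ we have $[c]0=[c']0$, because $\beta0=0$ for every atom $\beta$. So (C4) and (8) give

$$\alpha[Lc^{-1}][c]0\ \le\ \alpha[\mathrm{Top}_f]\top+\sum_{c'\sim c}\alpha[\mathrm{Pre}_f\,c'^{-1}][c']0\ \le\ \alpha[\mathrm{Top}_f]\top+\alpha[\mathrm{Pre}_f]0\ \le\ f .$$

Summing over all monomials gives $e\le f$. This completes the proof of Theorem 5. ∎

## 6. Limits of the results

Say that a map has *agreeing fixed points* if its weakest and strongest fixed points have the same guarantee outside the divergences of the weakest.

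**Proposition 8.** A monotone map $F$ on $\mathcal C(A)$ is separable if and only if $F\circ H$ has agreeing fixed points for every separable $H$.

*Proof.* One direction is Theorem 1.

For the other, let $\gamma(G)$ be the full guarantee of $F\langle\emptyset,G\rangle$. Monotonicity gives $\langle\delta(D,G),\gamma(G)\rangle\subseteq F\langle D,G\rangle$. If $F$ is not separable, this inclusion is strict for some $D,G$.

Put $X=\langle D,G\rangle$ and $Y=\langle\emptyset,G\rangle$. Then the full guarantee of $F(X)$ contains a tuple $z=(x,t,o)$ that is not in the full guarantee of $F(Y)$, and such that $F(X)$ does not diverge at $(x,t)$.

Let $H(Z)=X$ if $z$ lies in the full guarantee of $Z$, and $H(Z)=Y$ otherwise. This map is monotone, and it is separable with constant guarantee $G$. The fixed points of $F\circ H$ are exactly $F(Y)\subseteq F(X)$, and they disagree at $z$. ∎

So no larger class of monotone maps that is closed under composition has agreeing fixed points. For example, conjunction of contracts cannot be allowed above a recursive call. For $C$ divergence-free and different from Miracle, the map $X\mapsto X\cap C$ has weakest fixed point $C$ and strongest fixed point Miracle.

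**Proposition 9.** Over $T=\mathbb Q_{\ge0}$, deciding whether a given point satisfies the precondition of $\mu X.\,\langle\emptyset,\emptyset,R\rangle;X$ is $\Pi^1_1$-hard, even for decidable productive $R$.

*Proof.* Given a computable tree $\tau\subseteq\mathbb N^*$, take $S=\mathbb N^*$ and

$$R=\{(\sigma,\,2^{-|\sigma|-1},\,\sigma n):\sigma n\in\tau\}.$$

Every finite path from the root has total duration below $1$. By (4), the point $(\text{root},1)$ satisfies the precondition exactly when $\tau$ has no infinite branch. That property is $\Pi_1^1$-complete [18]. ∎

The right-hand side of (1) is arithmetical in the body. So no formula of that kind can replace $\nabla$.

**Proposition 10.** For every $T$ and infinite $S$, the inequalities between components of finite recursive systems over action letters that hold under all interpretations are not recursively enumerable.

*Proof.* Read a context-free grammar in Greibach normal form, with terminals $\Pi$, as a system built from $\sqcap$ and sequential composition. Let $M$ be the start component of its weakest solution, and let $L\subseteq\Pi^+$ be its language. Let $M_0$ be obtained in the same way from the grammar $X\to p\mid pX$, for $p\in\Pi$. Put $a=\sum_{p\in\Pi}p$, so that $M_0=a^\omega a=a^*a+a^\infty$.

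Since $a^\infty=\mu X.\,a;X$, both sides of

$$M_0\le M+a^\infty$$

are defined by finite systems. We show that this inequality is valid exactly when $L=\Pi^+$.

By induction on derivations, the value of every word of $L$ is at most $M$. So $L=\Pi^+$ implies $a^*a\le M$, and the inequality holds.

Conversely, let $w\in\Pi^+$ and use $\mathcal I_w$, with no tests and all $z_n=\varepsilon$. Every call moves strictly forward along $w$, so by Theorem 2 neither side diverges. Induction on the iterates of post shows that a nonterminal moves from $m$ to $n$ exactly when it derives $p_{m+1}\cdots p_n$. The left side moves from $0$ to $|w|$, and $a^\infty$ has empty postcondition. Validity therefore forces $w\in L$.

The property $L=\Pi^+$ is undecidable [19], and its complement is recursively enumerable. Hence it is not recursively enumerable. ∎

## Appendix. Proof of Lemma 6

In a Kleene algebra satisfying (6), the operation ${}^\infty$ is monotone and obeys these standard laws of omega algebra [15], where $n\ge1$:

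$$(xy)^\infty=x(yx)^\infty,\qquad(x^n)^\infty=(xx^*)^\infty=x^*x^\infty=x^\infty,$$

$$(x+y)^\infty\le(y^*x)^\infty+(y^*x)^*y^\infty .$$

**Step 1: an algebraic form of Büchi's Ramsey argument.** Let $\chi$ be a morphism from $\Lambda^*$ to a finite monoid. Put

$$V_{(m)}=V^+\cap\chi^{-1}(m),\qquad J=[V^*]\sum_m[V_{(m)}]^\infty ,$$

so that $[V^*]J=J$. We claim that $[Y]^\infty\le J$ for every regular $Y\subseteq V^+$.

Let $H=\chi(Y^+)$. We use lexicographic induction on $(|H|,|\chi(Y)|)$, a scheme familiar from proofs of the factorisation forest theorem. If $|\chi(Y)|\le1$, the claim follows by monotonicity.

Otherwise, for $c\in\chi(Y)$, put $Y_c=Y\cap\chi^{-1}(c)$ and $Z=Y\setminus Y_c$. By induction $[Z]^\infty\le J$, so

$$[Y]^\infty\le[Z^*Y_c]^\infty+J=[Z^*][Y_cZ^*]^\infty+J .$$

The image of $(Z^*Y_c)^+$ lies in $\{c\}\cup Hc$, and that of $(Y_cZ^*)^+$ lies in $\{c\}\cup cH$. If either set is smaller than $H$ for some $c$, induction finishes the argument.

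If not, then for distinct $c,d\in\chi(Y)$ we have $c\in Hd$ and $d\in Hc$. Hence $c\in Hc$ and $Hc=H$. Symmetrically $cH=H$. Since $\chi(Y)$ generates $H$, the semigroup $H$ is a group. Let $\iota$ be its identity.

Put $x=[Y]^\infty$. For $N\subseteq H$, consider the statement

$$x\le J+\sum_{k\in N}[V_{(g^{-1}k)}]\,x\quad\text{for all }g\in H.\tag{$P_N$}$$

It holds for $N=H$, since $x=[Y]x$. Suppose it holds for $N$, and let $n\in N$. For $g=n$, the term $k=n$ is $[V_{(\iota)}]x$. Eliminate this term by (6), using $[V_{(\iota)}]^\infty\le J$ and $V_{(\iota)}^*V_{(m)}\subseteq V_{(m)}$ for $m\in H$. This gives

$$x\le J+\sum_{k\in N\setminus\{n\}}[V_{(n^{-1}k)}]\,x .$$

Substitute this into the term $k=n$ of the inequality for an arbitrary $g$. Since $V_{(g^{-1}n)}V_{(n^{-1}k)}\subseteq V_{(g^{-1}k)}$, we obtain $P_{N\setminus\{n\}}$. Eventually we reach $P_\emptyset$, which says $x\le J$.

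**Step 2.** Choose a morphism $h$ to a finite monoid that recognises every $U_jV_j^*$ and every $V_j^+$. Define

$$\chi(v)=\{(h(v_1),h(v_2)):v=v_1v_2\}.$$

The value $\chi(v)$ determines $h(v)$, and $\chi(v)$ and $\chi(v')$ together determine $\chi(vv')$. So $\chi$ is a morphism onto a finite monoid.

By Step 1, $[U][V]^\infty$ is at most a finite sum of terms $[X][Y]^\infty$. Here $X\subseteq UV^*$ and $Y\subseteq V^+$ are nonempty regular sets, and $\chi$ is constant on each of them.

Pick $u\in X$ and $y\in Y$. The word $uy^\omega$ lies in $UV^\omega$, hence in some $U_jV_j^\omega$. Two cut points of that factorisation fall at the same offset in different copies of $y$. So there are a splitting $y=y_1y_2$ and $k,l\ge0$ with

$$uy^ky_1\in U_jV_j^*,\qquad y_2y^ly_1\in V_j^+ .$$

Put $Y_i=h^{-1}(h(y_i))$. Since $\chi$ is constant on $Y$, we have $Y\subseteq Y_1Y_2$. By the choice of $h$, we have $XY^kY_1\subseteq U_jV_j^*$ and $Y_2Y^lY_1\subseteq V_j^+$. Therefore

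$$[X][Y]^\infty=[XY^k][Y^{l+1}]^\infty\le[XY^k][Y_1Y_2Y^l]^\infty=[XY^kY_1][Y_2Y^lY_1]^\infty\le[U_j][V_j]^\infty .\qquad∎$$
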